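\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F_p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\Poly}{\operatorname{Poly}}

\begin{document}

\title[Weakly polynomial functions are non-classical polynomials]{Weakly polynomial functions on high rank varieties are non-classical polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a variety of high rank in $V=\F^n$. A function on $X$ is weakly polynomial of degree $\le a$ if it has degree $\le a$ on each affine subspace contained in $X$. Kazhdan and Ziegler showed that such functions extend to $V$ with the same degree when the field is large compared with $a$ and with the degree of $X$. Over a fixed field this is false. We prove that it is true for every prime and in all degrees once the extension is allowed to be a non-classical polynomial. The required rank is polynomial in the codimension, and $X$ may itself be cut out by non-classical polynomials.

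We also describe the weakly polynomial functions with values in an arbitrary abelian group, and we find the optimal degree of a classical extension. The main step uses Ramsey's theorem to replace the variety by a subgroup of a nilpotent group.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. Vector spaces and affine spaces are finite-dimensional over $\F$, and $\T=\mathbb R/\Z$. We write $|t|\in\{0,\dots,p-1\}$ for the representative of $t\in\F$. For a function $F$ with values in an abelian group we put $\Delta_hF(x)=F(x+h)-F(x)$, and $\Delta^mF$ stands for any derivative $\Delta_{h_1}\cdots\Delta_{h_m}F$. If $G$ is defined on $\{0,1\}^k\subset\F^k$, we put
\[
\partial G=\sum_{\omega\in\{0,1\}^k}(-1)^{k-\omega_1-\dots-\omega_k}G(\omega).
\]

\begin{definition}
Let $A$ be an abelian group and $X$ a subset of a vector space $V$.
\begin{enumerate}
\item A function $F:V\to A$ is a \emph{polynomial of degree $\le a$} if all $\Delta^{a+1}F$ vanish. For $A=\F$ these are the usual, or \emph{classical}, polynomials. For $A=\T$ they are the \emph{non-classical} polynomials of \cite{TZ}.
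\item A function $f:X\to A$ is \emph{weakly polynomial of degree $\le a$} if $f\circ\psi$ has degree $\le a$ for every affine map $\psi:\F^k\to V$ with image in $X$.
\end{enumerate}
\end{definition}

Kazhdan and Ziegler \cite{KZ} proved that an $\mathbb F_q$-valued weakly polynomial function of degree $\le a$ on a high rank variety of degree $d$ extends to a polynomial of degree $\le a$. Among their hypotheses is $q>ad$. Special cases appeared in \cite{KZ0,KZs}, and a lower bound on $q$ remains in \cite{KZ2}. The intended application was the inverse theorem for the Gowers norms, where the field is fixed and the degree is arbitrary. In that setting Gowers and Mili\'cevi\'c \cite{GM} showed that multilinear maps extend after the variety is shrunk. The hypothesis on $q$ cannot simply be dropped.

\begin{example}\label{ex}
Let $p=2$, $n\ge3$ and $X=\{\sum_{i\le n}x_iy_i=0\}$. The function $f=\frac12\sum_i|x_i||y_i|\bmod 2$ on $X$ is weakly polynomial of degree $\le3$, and no classical cubic restricts to it (see Section \ref{s:final}). However, if we identify $\mathbb F_2$ with $\frac12\Z/\Z$, then $f$ is the restriction of the non-classical cubic $\frac14\sum_i|x_i||y_i|\bmod 1$.
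\end{example}

We show that the same remedy always works.

\begin{definition}[Rank]\label{d:rank}
The \emph{analytic rank} \cite{GW} of a multilinear form $T$ is $-\log_p\E\, e^{2\pi iT/p}\in[0,\infty]$. Let $P=(P_1,\dots,P_c)$ be classical polynomials of degrees $d_i\ge1$. Their \emph{leading forms} are the multilinear forms $\Delta_{h_1}\cdots\Delta_{h_{d_i}}P_i$. The \emph{rank} $r(P)$ is the least analytic rank of a non-trivial linear combination of leading forms of the same order.
\end{definition}

\begin{theorem}\label{main}
For all $p$, $a\ge0$ and $D\ge1$ there is a constant $C$ with the following property. Let $X\subset V$ be the zero set of $c$ polynomials of degree $\le D$ with
\begin{equation}\label{bound}
r(P)\ge C\,c^{\,3(D+1)^{a+1}}.
\end{equation}
Then every weakly polynomial function $X\to\T$ of degree $\le a$ is the restriction of a polynomial $V\to\T$ of degree $\le a$.
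\end{theorem}

This comes from a structure theorem, in which each equation of $X$ contributes one new function. Lift $P_i$ to a polynomial of degree $d_i$ with integer coefficients and evaluate it at $(|x_1|,\dots,|x_n|)$. We denote the resulting function $V\to\Z$ by $P_i$ again, and put
\[
u_i=P_i/p,\qquad e_i=d_i+p-1 .
\]
The $u_i$ take integer values on $X$. For $j\in\Z_{\ge0}^c$ let $\binom uj=\prod_i\binom{u_i}{j_i}$ and $j\cdot e=\sum_i j_ie_i$.

\begin{theorem}\label{structure}
Let $X$ be as in Theorem \ref{main} and let $A$ be any abelian group. Every weakly polynomial function $f:X\to A$ of degree $\le a$ has the form
\[
f=\sum_{j\cdot e\le a}\binom uj F_j ,
\]
where $F_j:V\to A$ is a polynomial of degree $\le a-j\cdot e$. For $A=\F$, every such sum is weakly polynomial of degree $\le a$.
\end{theorem}

\begin{corollary}\label{classical}
Let $X$ be as in Theorem \ref{main}. Every weakly polynomial function $X\to\F$ of degree $\le a$ extends to a classical polynomial of degree at most
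\[
\frac{pD}{p+D-1}\,a .
\]
If $D\ge2$ and $p+D-1$ divides $a$, this bound is attained on every hypersurface of degree $D$ and sufficiently large rank.
\end{corollary}

\begin{remark}
The partition rank of a multilinear form is bounded by a polynomial in its analytic rank \cite{J,M}, and in fact by a multiple of it that depends only on the order \cite[Theorem 1.1]{CY}. Hence for $p>D$ one may use the Schmidt rank of the top degree parts in \eqref{bound}. The proofs below do not use this comparison.
\end{remark}

In small characteristic the regularity lemma of \cite{TZ} produces level sets of non-classical polynomials, so we treat these as well. Let $v_p$ be the $p$-adic valuation.

\begin{definition}\label{d:system}
\begin{enumerate}
\item A function $h:V\to\Q$ has \emph{weight $\le w$} if $(p-1)v_p(\Delta^mh)\ge m-w$ everywhere, for all $m\ge0$.
\item A \emph{system} $P$ consists of integers $d_i,s_i\ge1$ and functions $P_i:V\to\Z$ of weight $\le d_i$, for $1\le i\le c$. The pair $(d_i,s_i)$ is the \emph{type} of $P_i$. The \emph{degree} of $P$ is $\max_i\,(d_i+(s_i-1)(p-1))$. We put
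\[
u_i=P_i/p^{s_i},\qquad e_i=d_i+s_i(p-1),\qquad X=\{x: u_1(x),\dots,u_c(x)\in\Z\}.
\]
For systems of the same types, $P\equiv P'$ means that $P_i\equiv P_i'\bmod p^{s_i}$ for all $i$.
\item For $0\le t<s_i$ and $m=d_i+t(p-1)$, the residue
\[
T_{i,t}(h_1,\dots,h_m)=p^{-t}\Delta_{h_1}\cdots\Delta_{h_m}P_i(x)\bmod p
\]
does not depend on $x$ and is multilinear. These are the \emph{leading forms} of $P$, and $r(P)$ is defined from them as in Definition \ref{d:rank}.
\end{enumerate}
\end{definition}

Classical equations are the case $s_i=1$. In general, $u_i\bmod1$ can be any polynomial $V\to p^{-s_i}\Z/\Z$ of degree $\le d_i+(s_i-1)(p-1)$; see Remark \ref{r:lift}.

\begin{theorem}\label{general}
Theorems \ref{main} and \ref{structure} hold for all systems of degree $\le D$.
\end{theorem}

The proof is an induction on $a$, for which we need filtered coefficient groups.

\begin{definition}
\begin{enumerate}
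\item A \emph{filtered group of length $\le a$} is a chain of abelian groups $M=M_0\supset M_1\supset\cdots$ with $M_{a+1}=0$, $pM_0\subset M_1$, and $pM_k\subset M_{k+p-1}$ for $k\ge1$. Note that $p^{a+1}M=0$. For $w\ge0$ the shift $M[w]$, given by $M[w]_k=M_{w+k}$, is again a filtered group.
\item $\Poly(V,M)$ is the group of functions $F:V\to M$ such that $\Delta^kF$ takes values in $M_k$ for all $k$. A function $f:X\to M$ is \emph{weakly polynomial} if $f\circ\psi\in\Poly(\F^k,M)$ for all affine maps $\psi:\F^k\to X$.
\item A function $f:X\to M$ is \emph{standard} if $f=\sum_j\binom ujF_j$ on $X$ with $F_j\in\Poly(V,M[j\cdot e])$.
\item A system has \emph{property $S_a$} if, for every $M$ of length $\le a$, all weakly polynomial functions $X\to M$ are standard.
\end{enumerate}
\end{definition}

From now on $p$ and $D$ are fixed and all systems have degree $\le D$. Implied constants depend only on $p,a,D$.

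\begin{theorem}\label{filtered}
There is $r(a,c)=O(c^{\,3(D+1)^{a+1}})$ such that every system of $c$ equations and rank $\ge r(a,c)$ has property $S_a$.
\end{theorem}

The preceding statements are deduced from this one in Section \ref{s:final}. For $a=-1$ it holds with $r(-1,c)=0$. We fix $a\ge0$ and \emph{assume Theorem \ref{filtered} for $a-1$}. As in \cite{KZ}, the argument has three steps.

The first and main step concerns explicit models. For a type $(d,s)$ let
\[
B=\prod_{t=0}^{s-1}\F^{\,d+t(p-1)},\qquad \beta(y)=\sum_{t=0}^{s-1}p^t\prod_{l=1}^{d+t(p-1)}|y_{t,l}| .
\]
The function $\beta_n(b_1,\dots,b_n)=\sum_i\beta(b_i)$ on $B^n$ is an equation of type $(d,s)$, by Lemma \ref{basic}. The leading forms of $\beta$ are non-zero and have distinct orders, and analytic rank is additive on direct sums. Hence $r(\beta_n)\ge\delta n$ for some $\delta=\delta(p,D)>0$.

\begin{theorem}\label{model}
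There is $n_1=n_1(p,a,D)$ such that $\beta_n$ has property $S_a$ for all $n\ge n_1$.
\end{theorem}

The second step places the models inside any system of high rank.

\begin{theorem}\label{universal}
Let $P$ and $P'$ be systems of the same types on $V$ and $W$, with $c$ equations. If $r(P)\ge 2^DcD(\dim W+1)^D$, then $P\circ\phi\equiv P'$ for some affine map $\phi:W\to V$.
\end{theorem}

The third step passes from a subspace to the whole space.

\begin{proposition}\label{ext}
There is $\rho(c)=r(a-1,c)+O(c)$ with the following property. Let $P$ be a system of $c$ equations, and let $U\subset V$ be an affine subspace with $r(P|_U)\ge\rho(c)$. Let $M$ have length $\le a$ and let $f:X\to M$ be weakly polynomial. If $f|_{X\cap U}$ is standard, then so is $f$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{filtered} from the three steps]
Let $n=\max(n_1,\lceil\rho(c)/\delta\rceil)$. Let $P'$ be the system whose $i$-th equation is the model $\beta_n$ of type $(d_i,s_i)$, with disjoint sets of variables for different $i$. It lives on a space $W$ of dimension $\le cnD^2$ and has rank $\ge\rho(c)$. It has property $S_a$ by Theorem \ref{model} and Lemma \ref{product}.

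If $r(P)\ge2^DcD(cnD^2+1)^D$, there is an affine map $\phi$ with $P\circ\phi\equiv P'$. Put $U=\phi(W)$, so that $r(P|_U)=r(P')$. If $f$ is weakly polynomial on $X$, then $f\circ\phi$ is standard. Pulling back along an affine section $U\to W$ of $\phi$, we see from Lemma \ref{pullback} that $f|_{X\cap U}$ is standard. By Proposition \ref{ext}, so is $f$.

The resulting exponent $A_a$ of $c$ satisfies $A_a=1+D(1+A_{a-1})$ with $A_{-1}=1$. Thus $A_a+2\le(D+1)(A_{a-1}+2)$, which gives the stated bound.
\end{proof}

\begin{remark}
The three step plan, the sums of products used as models, and the slicing in Section \ref{s:ext} are taken from \cite{KZ}. Theorem \ref{universal} is a version of the universality theorem of \cite{KZ,KZ2}, and similar equidistribution statements for non-classical polynomials appear in \cite{BFHHL}.

In \cite{KZ} the models are analysed through the action of a torus, which requires a large field. The new ingredient here is the argument of Section \ref{s:model}, which replaces this analysis. It uses several known ideas: the syntactic monoid, the computation of products by commutators \cite{B}, and the cube groups and polynomial maps of \cite{HK,L}. Lemma \ref{power} parallels the description of $p$-homogeneous filtered groups in \cite{CGS}. Appendix \ref{s:weights} is close to the calculus of roots and weighted polynomials in \cite{TZ}.
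\end{remark}

\begin{remark}
The constant $C$ comes from Ramsey's theorem and compactness, and we do not estimate it. We have not tried to optimize the exponent of $c$. The results apply over any finite field $\mathbb F_q$ by restriction of scalars, with degree measured by derivatives along $\F$-subspaces. We do not treat the $\mathbb F_q$-linear notion of degree for $q\ne p$, or infinite fields.
\end{remark}

\section{Proof of Theorem \ref{model}}\label{s:model}

There are finitely many types of degree $\le D$, so we fix one, $(d,s)$, and put $e=d+s(p-1)$. Let $X_n\subset B^n$ be the variety defined by $\beta_n$, and let $n_0=\lceil\rho(1)/\delta\rceil$. By Proposition \ref{ext} it is enough to find one $n\ge n_0$ for which $\beta_n$ has property $S_a$. Suppose there is none. For each $n\ge n_0$ choose a non-standard weakly polynomial function $f_n$ on $X_n$. By Proposition \ref{ext}, $f_n$ remains non-standard when we keep any $m\ge n_0$ of the $n$ factors of $B^n$ and set the others to zero.

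\subsection{Reduction to a function on words}

We first bound the coefficient group $M$ of $f_n$. The standard functions form a subgroup of $M^{X_{n_0}}$ which does not contain the restriction of $f_n$. So there are homomorphisms $\chi_x:M\to p^{-a-1}\Z/\Z$, for $x\in X_{n_0}$, such that the functional $G\mapsto\sum_x\chi_x(G(x))$ kills all standard functions but not this restriction. Give $M'=M/\bigcap_x\ker\chi_x$ the image filtration. By Lemma \ref{taylor}, standard $M'$-valued functions lift to standard $M$-valued functions. Hence the image of $f_n$ in $M'$ is still non-standard. The order of $M'$ is bounded independently of $n$. After passing to a subsequence, we may therefore assume that all $f_n$ take values in one finite filtered group $M$.

Colour a subset $I\subset\{1,\dots,n\}$ by the function $X_{|I|}\to M$ obtained by restricting $f_n$ to the factors in $I$, taken in increasing order. Given $m$, Ramsey's theorem provides, for large $n$, a set of size $m$ whose subsets have colours depending only on their size. Now let $m\to\infty$ and apply K\"onig's lemma. We regard $B^m$ as the set of words of length $m$ in the alphabet $B$, and put
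\[
\pi(b_1\cdots b_m)=\sum_i\beta(b_i)\bmod p^s.
\]
We obtain a function $f$, defined on all words $w$ with $\pi(w)=0$, such that
\begin{itemize}
\item $f$ does not change when the letter $0$ is inserted into a word;
\item $f|_{X_m}$ is weakly polynomial for all $m$, and is non-standard for $m\ge n_0$.
\end{itemize}
We shall reach a contradiction by showing that every $f|_{X_m}$ is standard.

\subsection{The group of words}

Write $w\sim w'$ if $\pi(w)=\pi(w')$ and $f(vwv')=f(vw'v')$ for all words $v,v'$ with $\pi(vwv')=0$. This relation is compatible with concatenation. Let $\Gamma$ be the quotient monoid and $[w]$ the class of $w$. Note that $[0]=1$.

\begin{lemma}\label{group}
Every letter $b$ satisfies $[b]^{p^{s+2a+1}}=1$. In particular $\Gamma$ is a group.
\end{lemma}

\begin{proof}
Let $w=b^{p^s}$, let $\pi(vv')=0$ and let $l\ge0$. The map
\[
(t_0,\dots,t_a)\mapsto v\,w^l\,(t_0b)^{p^s}\cdots(t_ab)^{p^s}\,v'
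\]
is an affine map from $\F^{a+1}$ into some $X_m$. So its composition with $f$ is killed by $\partial$. This says that the sequence $l\mapsto f(vw^lv')$ has vanishing differences of order $a+1$. It is therefore of the form $\sum_{i\le a}\binom li\mu_i$ with $\mu_i\in M$. For $l=p^{2a+1}$ and $1\le i\le a$ the number $\binom li$ is divisible by $p^{a+1}$. Hence $f(vw^lv')=f(vv')$ for this $l$.
\end{proof}

The map $\pi$ induces a homomorphism $\Gamma\to\Z/p^s\Z$, and $f$ induces a function on its kernel $K$. For a vector space $W$, let $\Gamma(W)$ be the set of maps $W\to\Gamma$ of the form
\[
x\mapsto[\phi_1(x)\cdots\phi_m(x)],\qquad \phi_i:W\to B\text{ affine}.
\]
By Lemma \ref{group} this is a group under pointwise multiplication. It contains the constants, and the groups $\Gamma(W)$ are stable under affine substitutions. For $\Phi\in\Gamma(W)$ the function $\pi\circ\Phi$ has degree $<e$, because $\beta$ has weight $\le d$. Weak polynomiality of $f$ gives
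\begin{equation}\label{weak}
\Phi\in\Gamma(W),\ \ \Phi(W)\subset K\quad\Longrightarrow\quad f\circ\Phi\in\Poly(W,M).
\end{equation}

\begin{definition}
Let $j\ge1$. A map $\Phi\in\Gamma(\F^j)$ is \emph{reduced} if it equals $1$ on all coordinate hyperplanes. Let $\Gamma_j$ be the set of values $\Phi(\mathbf 1)$ of reduced maps, where $\mathbf 1=(1,\dots,1)$.
\end{definition}

Rescaling coordinates shows that all values of a reduced map lie in $\Gamma_j$. If $\Phi$ is reduced and $G$ is any function from its image to an abelian group, then
\begin{equation}\label{top}
\partial(G\circ\Phi)=G(\Phi(\mathbf 1))-G(1).
\end{equation}

\begin{lemma}\label{filtration}
\begin{enumerate}
\item $\Gamma=\Gamma_1\supset\Gamma_2\supset\cdots$ are normal subgroups, and $[\Gamma_i,\Gamma_j]\subset\Gamma_{i+j}$.
\item $\Gamma_e\subset K$, and $\Gamma_j=1$ for $j>\max(a,e)$.
\item Let $\Phi\in\Gamma(\F^j)$, and let $\chi$ be a homomorphism to an abelian group from a subgroup $H\subset\Gamma$ containing $\Phi(\{0,1\}^j)$. Then $\partial(\chi\circ\Phi)\in\chi(H\cap\Gamma_j)$.
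\item There is $g\in\Gamma_d$ with $\pi(g)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Reduced maps form a group which is stable under conjugation by constants. The maps $t\mapsto[(tb_1)\cdots(tb_m)]$ show that $\Gamma_1=\Gamma$. Setting the last coordinate equal to $1$ shows that $\Gamma_{j+1}\subset\Gamma_j$. The commutator of two reduced maps in disjoint sets of variables is reduced.

(2) For the first assertion apply \eqref{top} with $G=\pi$. For the second, apply \eqref{top} with $G(\gamma)=f([v]\gamma[v'])$, where $\pi(vv')=0$. By \eqref{weak} we get $G(\gamma)=G(1)$ for $\gamma\in\Gamma_j$. This holds for all such $v,v'$, so $\gamma=1$ by the definition of $\sim$.

(3) Put $R_i\Phi(t)=\Phi(t)\Phi(t^{(i)})^{-1}$, where $t^{(i)}$ is $t$ with its $i$-th coordinate replaced by $0$. The map $R_1\cdots R_j\Phi$ is reduced. Its value at $\mathbf 1$ lies in $H$, and $\chi$ sends this value to $\partial(\chi\circ\Phi)$.

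(4) Let $\iota:\F^d\to B$ be the inclusion of the first factor, so that $\beta(\iota(t))=|t_1|\cdots|t_d|$. Apply (3) with $\Phi(t)=[\iota(t)]$ and $\chi=\pi$.
\end{proof}

\subsection{A criterion for membership in $\Gamma(W)$}

\begin{definition}
A map $\Phi$ from an abelian group to $\Gamma$ is \emph{cubical} if, for all $k$ and all $x,h_1,\dots,h_k$, the map $\omega\mapsto\Phi(x+\sum_i\omega_ih_i)$ on $\{0,1\}^k$ is the restriction of an element of $\Gamma(\F^k)$.
\end{definition}

Cubical maps form a group. Elements of $\Gamma(\F^j)$ are cubical, both on $\F^j$ and as periodic maps on $\Z^j$.

\begin{claim}\label{cubical}
\begin{enumerate}
\item If a cubical map takes values in $\Gamma_j$, then its image in the abelian group $\Gamma_j/\Gamma_{j+1}$ has degree $\le j$.
\item Let $\gamma\in\Gamma$, and let $z$ be an integer-valued function with $\gamma^{\Delta^mz}\in\Gamma_m$ for all $m\ge1$. Then $\gamma^z$ is cubical.
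\end{enumerate}
\end{claim}

\begin{proof}
For (1), apply Lemma \ref{filtration}(3) to cubes of dimension $j+1$, with $\chi$ the projection $\Gamma_j\to\Gamma_j/\Gamma_{j+1}$.

For (2), write $z(x+\sum_i\omega_ih_i)=\sum_Iz_I\prod_{i\in I}\omega_i$, where $z_I$ is a derivative of $z$ of order $|I|$ at $x$. For $I\ne\emptyset$, the map $\omega\mapsto(\gamma^{z_I})^{\prod_{i\in I}\omega_i}$ is the restriction of a reduced map in the variables indexed by $I$. For $I=\emptyset$ it is constant.
\end{proof}

\begin{lemma}\label{power}
If $\gamma\in\Gamma_j$, then $\gamma^p\in\Gamma_{j+p-1}$.
\end{lemma}

\begin{proof}
We use descending induction on $j$, starting from Lemma \ref{filtration}(2). Let $\Phi$ be reduced with $\Phi(\mathbf 1)=\gamma$, and regard it as a map on $\Z^j$.

Consider any cubical map $\Z^j\to\Gamma_m$ which equals $1$ on the coordinate hyperplanes. By Claim \ref{cubical}(1) and Newton's formula, it is congruent modulo $\Gamma_{m+1}$ to a product of maps $t\mapsto\gamma_\alpha^{\binom t\alpha}$, where $\gamma_\alpha\in\Gamma_m$, all $\alpha_i\ge1$ and $\sum_i\alpha_i\le m$. These factors are cubical by Claim \ref{cubical}(2), and they equal $1$ on the coordinate hyperplanes. So we can divide by them and repeat with $m+1$ in place of $m$.

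We start this process with $\Phi$ and $m=j$. At that stage only $\alpha=\mathbf 1$ occurs, and we may take $\gamma_\alpha=\gamma$. We obtain a finite ordered product
\begin{equation}\label{expansion}
\Phi(t)=\gamma^{t_1\cdots t_j}\prod_{m>j}\prod_\alpha\gamma_{m,\alpha}^{\binom t\alpha},
\qquad\gamma_{m,\alpha}\in\Gamma_m,\quad \alpha_i\ge1,\quad\sum_i\alpha_i\le m .
\end{equation}
Put $t=(p,1,\dots,1)$. The left side is $1$ and the first factor on the right is $\gamma^p$. Any other non-trivial factor has $\alpha=(i,1,\dots,1)$ with $i\le p$, and its exponent is $\binom pi$. If $i<p$, this exponent is divisible by $p$, so the factor lies in $\Gamma_{m+p-1}$ by induction. If $i=p$, then $m\ge j+p-1$. Thus all these factors lie in $\Gamma_{j+p-1}$, and so does $\gamma^p$.
\end{proof}

\begin{lemma}\label{criterion}
For a vector space $W$, every cubical map $W\to\Gamma$ belongs to $\Gamma(W)$.
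\end{lemma}

\begin{proof}
Suppose that the map takes values in $\Gamma_j$, and use descending induction on $j$. By Lemma \ref{power}, $\Gamma_j/\Gamma_{j+1}$ is killed by $p$. By Claim \ref{cubical}(1), the map is therefore congruent modulo $\Gamma_{j+1}$ to a product of terms $\gamma^{\ell_1(x)\cdots\ell_j(x)}$, where $\gamma\in\Gamma_j$ and the $\ell_i:W\to\F$ are affine. By \eqref{expansion}, such a term is congruent to $\Phi(\ell_1(x),\dots,\ell_j(x))$, where $\Phi$ is reduced and $\Phi(\mathbf1)=\gamma$. The latter map lies in $\Gamma(W)$. After dividing by these maps we are left with a cubical map into $\Gamma_{j+1}$.
\end{proof}

\subsection{End of the proof}

Fix $m$ and let $g$ be as in Lemma \ref{filtration}(4). By Lemma \ref{power},
\[
g^{p^t}\in\Gamma_{d+t(p-1)}\qquad(t\ge0).
\]
Since $\beta_m$ has weight $\le d$, Claim \ref{cubical}(2) and Lemma \ref{criterion} show that $g^{-\beta_m}\in\Gamma(B^m)$. Therefore
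\[
\Psi(y)=[y]\,g^{-\beta_m(y)}
\]
belongs to $\Gamma(B^m)$. It takes values in $K$ on \emph{all} of $B^m$.

Let $\theta=g^{p^s}\in\Gamma_e$. For $y\in X_m$ the number $u(y)=\beta_m(y)/p^s$ is a non-negative integer, and $[y]=\Psi(y)\theta^{u(y)}$. Newton's formula gives
\[
f(y)=\sum_{j\ge0}\binom{u(y)}jF_j(y),\qquad
F_j(y)=\sum_{l=0}^j(-1)^{j-l}\binom jl f\bigl(\Psi(y)\theta^l\bigr).
\]
The functions $F_j$ are defined on all of $B^m$. Choose a reduced $\Theta\in\Gamma(\F^e)$ with $\Theta(\mathbf1)=\theta$. Its values lie in $\Gamma_e\subset K$. By \eqref{weak}, the function
\[
(y,t^1,\dots,t^j)\mapsto f\bigl(\Psi(y)\Theta(t^1)\cdots\Theta(t^j)\bigr)
\]
lies in $\Poly(B^m\times\F^{je},M)$. By \eqref{top}, applying $\partial$ in its last $je$ variables gives $F_j$. Hence $F_j\in\Poly(B^m,M[je])$, and $f|_{X_m}$ is standard. This contradiction proves Theorem \ref{model}. \qed

\section{Proof of Theorem \ref{universal}}

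For a multilinear form $T$, the mean $\E\,e^{2\pi iT/p}$ is the probability that $T$ vanishes identically in one chosen argument when the others are random. Consequently analytic rank does not increase when any argument is restricted to a subspace.

Let $\cP(W)$ be the group of systems on $W$ of the given types, taken modulo $\equiv$. Let $\cP_m\subset\cP(W)$ consist of the $Q$ such that, for every $i$, the function $Q_i\bmod p^{s_i}$ is divisible by $p^{\max(0,\lceil(m-d_i)/(p-1)\rceil)}$. Then $\cP_1=\cP(W)$ and $\cP_{D+1}=0$.

Let $I_m$ be the set of pairs $(i,t)$ with $0\le t<s_i$ and $d_i+t(p-1)=m$. The map $Q\mapsto(p^{-t}Q_i\bmod p)_{(i,t)\in I_m}$ identifies $\cP_m/\cP_{m+1}$ with a sum of copies of the space of classical polynomials of degree $\le m$ on $W$. Indeed, $p^{-t}Q_i$ has weight $\le m$. Conversely, products $\ell_1\cdots\ell_m$ of affine functions span that space, and $p^t|\ell_1|\cdots|\ell_m|$ has weight $\le d_i$. Since $s_i\le D$, it follows that
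\begin{equation}\label{size}
|\cP(W)|\le p^{\,cD(\dim W+1)^D}.
\end{equation}

\begin{lemma}\label{equi}
Let $\phi:W\to V$ be a uniformly random affine map. For every non-trivial character $\chi$ of $\cP(W)$,
\[
|\E_\phi\,\chi(P\circ\phi)|\le p^{-r(P)/2^D}.
\]
\end{lemma}

\begin{proof}
Let $m\le D$ be maximal such that $\chi$ is non-trivial on $\cP_m$. On $\cP_m/\cP_{m+1}$ the character $\chi$ is given by linear functionals $\lambda_{i,t}$, for $(i,t)\in I_m$, which are not all zero. The derivative of $\phi\mapsto P\circ\phi$ in the directions $\phi_1,\dots,\phi_m$ lies in $\cP_m$. Its image under $\chi$ is $e^{2\pi iS/p}$, where
\[
S(\phi_1,\dots,\phi_m)=\sum_{(i,t)\in I_m}\lambda_{i,t}\bigl(w\mapsto T_{i,t}(\phi_1(w),\dots,\phi_m(w))\bigr).
\]
By $m$ applications of the Cauchy--Schwarz inequality,
\[
|\E\,\chi(P\circ\phi)|^{2^m}\le\E\,e^{2\pi iS/p}.
\]
Choose affine functions $\ell_1,\dots,\ell_m$ on $W$ such that the numbers $\mu_{i,t}=\lambda_{i,t}(\ell_1\cdots\ell_m)$ are not all zero. On the maps $\phi_k(w)=\ell_k(w)h_k$, with $h_k\in V$, the form $S$ equals $\sum\mu_{i,t}T_{i,t}(h_1,\dots,h_m)$. So the analytic rank of $S$ is at least $r(P)$.
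\end{proof}

Under the hypothesis of Theorem \ref{universal}, \eqref{size} shows that the bound in Lemma \ref{equi} is at most $1/|\cP(W)|$. By Fourier inversion, every element of $\cP(W)$ is then attained with positive probability. \qed

\section{Proof of Proposition \ref{ext}}\label{s:ext}

The rank of $P|_U$ depends only on the direction of $U$, and it does not decrease when $U$ is enlarged. Moving along a flag, we may assume that $U=\{\ell=0\}$ for a non-zero linear function $\ell$. For $0\le j\le p-1$ put $H_j=\{\ell=j\}$ and $Y_j=X\cap H_j$. Composing its coefficients with an affine retraction $V\to U$, we extend $f|_{Y_0}$ to a standard function on $X$. Standard functions are weakly polynomial (Lemma \ref{pullback}), so after subtracting this extension we may assume that $f$ vanishes on $Y_0$.

\begin{lemma}\label{drop}
Let $1\le j\le p-1$, and suppose that $f$ vanishes on $Y_0,\dots,Y_{j-1}$. Then $f|_{Y_j}$ is a weakly polynomial function with values in $M[j]$.
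\end{lemma}

\begin{proof}
We must show that $\partial(f\circ\psi)\in M_{j+k}$ for every affine map $\psi:\F^k\to Y_j$ with $0\le k\le a$.

Call $\psi$ \emph{movable} if there is a vector $v$ with $\ell(v)=1$ and $\psi(\F^k)+\F v\subset X$. In this case the function $(w,t)\mapsto f(\psi(w)+(t-j)v)$ lies in $\Poly(\F^{k+1},M)$ and vanishes for $t=0,\dots,j-1$. Its $j$-th difference in $t$ at $t=0$ is $f\circ\psi$. This proves the assertion for movable $\psi$.

Now let $\psi$ be arbitrary and put $m=2a+2$. For $v\in H_0^m$ define $\phi_v:\F^k\times\F^m\to H_j$ by $\phi_v(w,t)=\psi(w)+\sum_it_iv_i$. Call an affine map $\tau:\F^k\to\F^k\times\F^m$ \emph{transversal} if its last $m$ coordinates span the space of affine functions on $\F^k$. If $\tau$ is transversal and $v$ is uniformly random, then $\phi_v\circ\tau$ is a uniformly random affine map to $H_j$.

By Lemma \ref{many}, the image of $\phi_v$ lies in $X$ with probability at least $p^{-O(c)}$. There are $O(1)$ maps $\tau$. So by Lemma \ref{most}, the probability that $\phi_v\circ\tau$ is a non-movable map to $Y_j$ for some transversal $\tau$ is at most $p^{O(c)-\rho(c)/2^D}$. We take the implied constant in $\rho(c)$ so large that the second probability is smaller than the first. Then there is $v$ such that $\phi_v$ maps into $X$ and $\phi_v\circ\tau$ is movable for all transversal $\tau$.

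The function $\tau\mapsto\partial(f\circ\phi_v\circ\tau)\bmod M_{j+k}$ has degree $\le a$ and vanishes at all transversal $\tau$. The other $\tau$ have density less than $p^{k+1-m}\le2^{-a-1}$. By Lemma \ref{support} the function vanishes identically. Taking $\tau(w)=(w,0)$ finishes the proof.
\end{proof}

In the situation of Lemma \ref{drop}, the group $M[j]$ has length $\le a-1$, and $r(P|_{H_j})\ge r(a-1,c)$. By the inductive assumption, $f=\sum_l\binom ulF_l$ on $Y_j$, with $F_l\in\Poly(H_j,M[j+l\cdot e])$. Extend each $F_l$ to $V$ by an affine retraction. By Lemmas \ref{basic} and \ref{taylor}, the function
\[
\sum_l\binom ul\binom{|\ell|}{j}F_l
\]
is standard on $X$. It vanishes on $Y_0,\dots,Y_{j-1}$ and equals $f$ on $Y_j$. Subtracting such functions for $j=1,\dots,p-1$ in turn reduces $f$ to zero. \qed

\section{Several equations}

The following lemma lets us apply Theorem \ref{model} to one equation at a time. It is the reason why Ramsey's theorem affects only the constant in \eqref{bound}.

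\begin{lemma}\label{product}
If systems $P'$ on $V'$ and $P''$ on $V''$ have property $S_a$, then so does the system $(P',P'')$ on $V'\times V''$.
\end{lemma}

\begin{proof}
Let $f:X'\times X''\to M$ be weakly polynomial. Let $N_k$ be the group of weakly polynomial functions $X''\to M[k]$. These groups form a filtered group $N$ of length $\le a$. A product of affine subspaces is an affine subspace, so $x\mapsto f(x,\cdot)$ is a weakly polynomial function $X'\to N$. By property $S_a$ for $P'$ and Lemma \ref{taylor}(2),
\[
f(x,y)=\sum_{j,\alpha}\binom{u'(x)}j\binom{|x|}\alpha f_{j,\alpha}(y),\qquad f_{j,\alpha}\in N_{j\cdot e'+|\alpha|}.
\]
By property $S_a$ for $P''$, each $f_{j,\alpha}$ is standard with values in $M[j\cdot e'+|\alpha|]$. Substitute these expansions and apply Lemma \ref{taylor}(1).
\end{proof}

\section{Proof of Theorem \ref{general} and Corollary \ref{classical}}\label{s:final}

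We work with an arbitrary system of rank at least $\max(r(0,c),r(a,c))$. Property $S_0$ with $M=\F$ says that a function $X\to\F$ which is constant on every line in $X$ is constant. So any two points of $X$ are joined by a chain of lines in $X$.

\begin{proof}[Proof of Theorem \ref{structure} for systems]
For $k\ge1$ put
\[
t_k=\max\Bigl(0,\Bigl\lceil\frac{a+1-k}{p-1}\Bigr\rceil\Bigr),\qquad M_k=\{y\in A:p^{t_k}y=0\},
\]
and let $M_0=M_1$. This is a filtered group of length $\le a$. By Lemma \ref{basic}(1), on any affine subspace of $X$ the derivatives of $f$ of order $k\ge1$ lie in $M_k$. Since $X$ is connected by lines, we may subtract a constant and assume that $f$ takes values in $M$. Theorem \ref{filtered} gives $f=\sum_j\binom ujF_j$ with $F_j\in\Poly(V,M[j\cdot e])$. Such an $F_j$ has degree $\le a-j\cdot e$, and it vanishes if $j\cdot e>a$.

Conversely, on an affine subspace of $X$ the function $\binom uj$ is integer-valued and has weight $\le j\cdot e$, by Lemma \ref{binomial}. So its reduction modulo $p$ has degree $\le j\cdot e$ there.
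\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for systems]
Take $A=\T$ above and expand each $F_j$ by Lemma \ref{taylor}(2). Up to a constant, $f$ is a sum of terms $h\bmod1$, where
\[
h=\lambda\binom{|x|}\alpha\binom uj,\qquad 1\le w=|\alpha|+j\cdot e\le a,\qquad\lambda\in p^{-t_w}\Z .
\]
This formula defines $h$ on all of $V$. Its values lie in $\Z[1/p]$, because binomial coefficients of elements of $\Z[1/p]$ lie in $\Z[1/p]$. By Lemmas \ref{basic} and \ref{binomial}, $h$ has weight at most $w+t_w(p-1)\le a+p-1$. Hence $v_p(\Delta^{a+1}h)>-1$, so $\Delta^{a+1}h$ is integer-valued. Thus $h\bmod1$ has degree $\le a$ on $V$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{classical}]
For $z\in\Z$ we have $(1+T)^{pz}\equiv(1+T^p)^z\bmod p$. So on $X$
\[
\binom{u_i}{j}\equiv\binom{P_i}{pj}\pmod p .
\]
By Lemma \ref{binomial} the right side is a classical polynomial of degree $\le jpd_i$. Since $1\le pd_i/e_i\le pD/(p+D-1)$, the upper bound follows from Theorem \ref{structure}.

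For sharpness let $c=1$, $d=D\ge2$ and $a=je$ with $j\ge1$. The function $\binom uj\bmod p$ is weakly polynomial of degree $\le a$. We claim that it has no classical extension of degree $<jpd$.

Consider first the model $\beta_n$ of type $(d,1)$ with $n=pj+p-1$, and suppose that $F$ is such an extension. Modulo $p$, the function $\binom{z-1}{p-1}$ is the indicator of $p\Z$. With $h(z)=\binom z{pj}\binom{z-1}{p-1}$ we therefore have
\[
h(\beta_n)\equiv F\cdot\binom{\beta_n-1}{p-1}\pmod p
\]
on all of $\F^{nd}$. The right side has degree $<nd$, so it is killed by $\partial$. On the other hand, $\partial(h\circ\beta_n)$ is the $n$-th difference of $h$ at $0$. This equals $\binom n{p-1}\equiv1\bmod p$, a contradiction.

For a general $P$ of large rank, choose $\phi$ with $P\circ\phi\equiv\beta_n$. Then $u\circ\phi=u'+z$, where $u'=\beta_n/p$ and $z$ is integer-valued of weight $\le e$. On the model,
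\[
\binom{u\circ\phi}j=\binom{u'}j+\sum_{l\ge1}\binom zl\binom{u'}{j-l}.
\]
Each term of the last sum has a classical extension of degree at most $le+(j-l)pd$, and this is less than $jpd$ since $e<pd$. So an extension of $\binom uj$ of degree $<jpd$ would give one of $\binom{u'}j$.
\end{proof}

Example \ref{ex} is the case $p=d=2$, $j=1$.

\appendix

\section{Weights and binomial coefficients}\label{s:weights}

We use the Leibniz rule: $\Delta^m(FG)$ is a sum of products of translates of derivatives $\Delta^{k}F$ and $\Delta^{m-k}G$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item If $F:V\to A$ has degree $\le a$, and $k\ge1$, $t\ge0$ satisfy $k+t(p-1)>a$, then $p^t\Delta^kF=0$.
\item Sums and affine substitutions preserve the property of having weight $\le w$. If $h$ and $h'$ have weights $\le w$ and $\le w'$, then $hh'$ has weight $\le w+w'$. A constant $\lambda\ne0$ has weight $\le-(p-1)v_p(\lambda)$.
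\item If $\ell:V\to\F$ is affine and $0\le j\le p-1$, then $\binom{|\ell|}j$ has weight $\le j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $y=\Delta_h$ satisfies $(1+y)^p=1$. Thus $y^p=-py(1+yq(y))$ for an integer polynomial $q$. So $y^p$ is a multiple of $py$. Since $1+yq(y)$ is invertible modulo $y^p$, also $py$ is a multiple of $y^p$. The second fact gives (1). Part (2) follows from the definition and the Leibniz rule.

By (2), it is enough to prove (3) for the function $t\mapsto|t|$ on $\F$. Here every $\Delta_h$ is a multiple of $y=\Delta_1$, and $y^2|t|\equiv0\bmod p$. By the first fact, derivatives of order at least $2+k(p-1)$ are divisible by $p^{k+1}$. This says that $|t|$ has weight $\le1$.
\end{proof}

\begin{lemma}\label{binomial}
Let $P:V\to\Z$ have weight $\le d$, where $d\ge1$. Let $s\ge0$ and $e=d+s(p-1)$. Then $\binom{P/p^s}j$ has weight $\le je$ for all $j\ge0$.
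\end{lemma}

\begin{proof}
On the ring $\Q[T]/(T^{j+1})$ put $\nu(\sum_ic_iT^i)=\min_i((p-1)v_p(c_i)+ie)$, so that $\nu(YY')\ge\nu(Y)+\nu(Y')$. Let $S=(1+T)^{1/p^s}-1$. For $i\ge1$ we have $v_p(i!)\le(i-1)/(p-1)$, and therefore
\[
(p-1)\,v_p\Bigl(\binom{p^{-s}}i\Bigr)+ie\ge i(d-1)+1\ge d.
\]
Thus $\nu(S)\ge d$. If $\nu(Y)\ge1$, then $\nu((1+Y)^z-1)\ge\nu(Y)$ for $z\in\Z$, and $\nu((1+Y)^p-1)\ge\nu(Y)+p-1$. It follows that
\[
\nu((1+S)^z-1)\ge d+(p-1)v_p(z)\qquad(z\in\Z).
\]
Fix $x,h_1,\dots,h_m$. For $I\subset\{1,\dots,m\}$ let $z_I$ be the derivative of $P$ at $x$ in the directions $h_i$, $i\in I$. Put $Y_I=(1+S)^{z_I}-1$, so that $\nu(Y_I)\ge|I|$. The function $E=(1+S)^P$ satisfies
\[
E\Bigl(x+\sum_{i\in J}h_i\Bigr)=\prod_{I\subset J}(1+Y_I).
\]
Hence $\Delta_{h_1}\cdots\Delta_{h_m}E(x)$ is the sum of the products $\prod_{I\in\mathcal I}Y_I$ over all families $\mathcal I$ with union $\{1,\dots,m\}$. So $\nu(\Delta^mE)\ge m$. The coefficient of $T^j$ in $E$ is $\binom{P/p^s}j$, and the lemma follows.
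\end{proof}

For $x\in\F^n$ and $\alpha\in\{0,\dots,p-1\}^n$ write $\binom{|x|}\alpha=\prod_i\binom{|x_i|}{\alpha_i}$ and $|\alpha|=\sum_i\alpha_i$.

\begin{lemma}\label{taylor}
Let $M$ be a filtered group.
\begin{enumerate}
\item If $w\ge1$, $h:V\to\Z$ has weight $\le w$, and $F\in\Poly(V,M[w])$, then $hF\in\Poly(V,M)$.
\item $\Poly(\F^n,M)$ consists exactly of the sums $\sum_\alpha\binom{|x|}\alpha\mu_\alpha$ with $\mu_\alpha\in M_{|\alpha|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A term $\Delta^kh\cdot\Delta^{m-k}F$ lies in $p^tM_{w+m-k}$ for some $t\ge0$ with $t(p-1)\ge k-w$. As $w+m-k\ge1$, this group is contained in $M_m$.

(2) These sums lie in $\Poly(\F^n,M)$ by (1). Conversely, Newton's formula on $\{0,\dots,p-1\}^n$ writes any function $F$ as such a sum, in which $\mu_\alpha$ is a derivative of $F$ of order $|\alpha|$ at $0$.
\end{proof}

\begin{remark}\label{r:lift}
Let $R:V\to p^{-s}\Z/\Z$ have degree $\le d+(s-1)(p-1)$, where $d\ge1$. By Lemma \ref{basic}(1), each Newton coefficient $\mu_\alpha$ of $R$ with $|\alpha|>d$ is divisible in $p^{-s}\Z/\Z$ by $p^{\lceil(|\alpha|-d)/(p-1)\rceil}$. Lifting the coefficients accordingly gives $R=P/p^s\bmod1$ with $P:V\to\Z$ of weight $\le d$.
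\end{remark}

\begin{lemma}\label{pullback}
Standard functions are weakly polynomial. If $\phi:W\to V$ is affine, $P\circ\phi\equiv P'$, and $f$ is standard for $P$, then $f\circ\phi$ is standard for $P'$.
\end{lemma}

\begin{proof}
On an affine subspace of $X$, the function $\binom uj$ is integer-valued of weight $\le j\cdot e$. So the first assertion follows from Lemma \ref{taylor}(1).

For the second, note that $z_i=u_i\circ\phi-u_i'$ is integer-valued on all of $W$ and has weight $\le e_i$. We have
\[
\binom{u\circ\phi}j\,(F_j\circ\phi)=\sum_{l\le j}\binom{u'}{j-l}\binom zl(F_j\circ\phi).
\]
By Lemma \ref{binomial} with $s=0$ and Lemma \ref{taylor}(1), the function $\binom zl(F_j\circ\phi)$ lies in $\Poly(W,M[(j-l)\cdot e])$.
\end{proof}

\section{Counting affine subspaces}

\begin{lemma}\label{support}
A non-zero polynomial $F:V\to A$ of degree $\le b$ is non-zero on a set of density at least $2^{-b-1}$.
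\end{lemma}

\begin{proof}
Let $F(x)\ne0$ and choose $h_1,\dots,h_{b+1}$ at random. Then $F$ is non-zero at one of the points $x+\sum_i\omega_ih_i$ with $0\ne\omega\in\{0,1\}^{b+1}$, and each of these points is uniformly distributed.
\end{proof}

The next two lemmas use the notation of Section \ref{s:ext}. In particular $k\le a$ and $m=2a+2$.

\begin{lemma}\label{many}
For every affine map $\psi:\F^k\to Y_j$, the set of $v\in H_0^m$ for which $\phi_v$ maps into $X$ has density at least $p^{-O(c)}$.
\end{lemma}

\begin{proof}
By Lucas' theorem, the indicator function of this set is the reduction modulo $p$ of
\[
\prod_{i=1}^c\ \prod_{y\in\F^{k+m}}\binom{P_i(\phi_v(y))-1}{p^{s_i}-1}.
\]
By Lemma \ref{binomial} it is a polynomial of degree $O(c)$ in $v$. It is non-zero at $v=0$, so Lemma \ref{support} applies.
\end{proof}

\begin{lemma}\label{most}
Among all affine maps $\F^k\to H_j$, the non-movable maps to $Y_j$ have density at most $p^{O(c)-\rho(c)/2^D}$.
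\end{lemma}

\begin{proof}
Adjoin to $P$ the equation $|\ell|$, of type $(1,1)$. The new system $P^+$ on $V$ still has rank $\ge\rho(c)$, because the leading forms of $P$ of order $1$ are linearly independent on $H_0$. Below, $\cP$ refers to the types of $P^+$. Put
\[
\varepsilon=p^{-\rho(c)/2^D},\qquad L=|\cP(\F^k)|,\qquad N=|\cP(\F^{k+1})|/L .
\]
By \eqref{size}, $N\le p^{O(c)}$.

For an affine map $\psi:\F^k\to V$, let $\eta(\psi)$ be the indicator of the event that $\psi$ maps into $Y_j$. Let $\sigma(\psi)$ be the density of the $v\in V$ for which $P^+(\psi(w)+tv)\equiv(0,\dots,0,j+t)$ for all $w,t$. Then $\sigma=\eta\sigma$. The non-movable maps to $Y_j$ are exactly those with $\eta=1$ and $\sigma=0$.

The means of $\eta$ and $\sigma$ are the probabilities of one prescribed value in $\cP(\F^k)$ and in $\cP(\F^{k+1})$ respectively. The mean of $\sigma^2$ is the probability that $P^+(\psi(w)+tv+t'v')$ has prescribed restrictions to $t'=0$ and to $t=0$. Restriction maps $\cP(\F^{k+2})$ onto the group of pairs $(Q_1,Q_2)$ with a common restriction $Q_0$ to $\F^k$, since $Q_1(w,t)+Q_2(w,t')-Q_0(w)$ is a preimage. This group has order $LN^2$. So by Lemma \ref{equi} and Fourier inversion, the three means are within $\varepsilon$ of $1/L$, $1/(LN)$ and $1/(LN^2)$. Therefore
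\[
\E(\eta-N\sigma)^2\le(1+N)^2\varepsilon .
\]
This bounds the density of the non-movable maps to $Y_j$ among all affine maps to $V$. The maps to $H_j$ have density $p^{-k-1}$, and the lemma follows.
\end{proof}

\end{document}
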